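# Multiplexing gains of MIMO phase-noise channels: a short proof and a tight converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Shamai determined the multiplexing gain of three discrete-time MIMO phase-noise channels. They also bounded the gain of a fourth, in which every transmit and receive antenna has its own phase noise. We give one short proof for all four channels under the same hypotheses. Achievability follows by linearizing at a single input. The converse counts unit cells and reads off one Fourier coefficient of a Jacobian determinant. The same argument closes the gap for the fourth channel: its gain is $\frac12\min\{n_t,\lceil n_r/2\rceil\}$.

## 1. Model and result

There are $m=n_t$ transmit antennas, $n=n_r$ receive antennas, and a fixed matrix $G=(g_{ik})\in\mathbb C^{n\times m}$. The channel is

$$Y_t=S(X_t,\Theta_t)+Z_t,\qquad S_i(x,\theta)=\sum_{k=1}^m g_{ik}e^{j\theta_{ik}}x_k,$$

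with i.i.d. noise $Z_t\sim\mathcal{CN}(0,I_n)$. The table lists the four models of [1] and defines an integer $d$ for each.

| Model | Phase noise | $\theta_{ik}$ | Phase vector $\theta$ | $d$ |
|---|---|---|---|---|
| A | on each path | unconstrained | $(\theta_{ik})$ | $1$ |
| B1 | at both ends | $\alpha_i+\beta_k$ | $(\alpha,\beta)$ | $\min\{m,\lceil n/2\rceil\}$ |
| B2 | at the transmitter | $\beta_k$ | $\beta$ | $\min\{m,n\}$ |
| B3 | at the receiver | $\alpha_i$ | $\alpha$ | $\min\{2m-1,n\}$ |

The phase vector lies in a torus $\mathbb T^p$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. The process $(\Theta_t)$ is stationary, with differential entropy rate $\bar h>-\infty$. The input, the phases and the additive noise are mutually independent. The capacity is

$$C(P)=\lim_{N\to\infty}\frac1N\sup I(X^N;Y^N),\qquad\text{subject to }\ \frac1N\sum_t\mathbb E\|X_t\|^2\le P.$$

The multiplexing gain is $\lim_{P\to\infty}C(P)/\log P$.

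As in [1], $G$ is generic. We use exactly two conditions.

- **(G1)** Every square submatrix of $G$ is nonsingular. In particular, no entry is zero.
- **(G2)** Put $\gamma_{ik}=g_{ik}/g_{i1}$. The real $n\times(2m-1)$ matrix $M$ with rows $(1,\operatorname{Re}\gamma_{i2},-\operatorname{Im}\gamma_{i2},\dots,\operatorname{Re}\gamma_{im},-\operatorname{Im}\gamma_{im})$ has nonzero leading principal minors.

The entries of $M$ outside its first column can be prescribed freely. So, after clearing denominators, both conditions hold outside the zero set of one nonzero polynomial in the real and imaginary parts of $G$.

**Theorem.** *In each model there is a constant $c$, depending only on $G$ and $\bar h$, such that for all $P>0$,*

$$\frac d2\log P-c\ \le\ C(P)\ \le\ \frac d2\log(2+P)+m\log\log(2+P)+c.$$

*In particular, the multiplexing gain is $d/2$.*

### Previous results

Lapidoth [2] found the gain $1/2$ for a single antenna. Later work treated a common oscillator [3], SIMO and MISO channels [4], and the $2\times2$ model B1 with restricted inputs [5].

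Yang and Shamai [1, Theorems 1 and 2] proved that the gain is $d/2$ in models A, B2 and B3. For B1 they proved that it lies between

$$\tfrac12\min\{m,\lfloor (n+1)/2\rfloor\}\quad\text{and}\quad\tfrac12\min\{m,(n-2)^++1\}.$$

These bounds agree when $n\le3$ or $n\ge2m-1$. They conjectured that the upper bound is loose in the remaining range. To my knowledge, theirs is the only previous proof, and the gap has remained open.

### What is new

Since $\lfloor(n+1)/2\rfloor=\lceil n/2\rceil\le(n-2)^++1$, our theorem contains both theorems of [1]. It also shows that their lower bound for B1 is always exact, which proves their conjecture that the upper bound is loose.

The proof in [1] has thirteen lemmas. It uses duality with multivariate Gamma distributions, properties of noncentral chi-square variables, a recursive estimate of a Gaussian Jacobian, and the capacity results of [2, 3].

The proof below has two lemmas and uses none of those tools. Besides calculus and textbook entropy inequalities [6], it needs only the classical Bézout bound [7, §11.5]:

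> A system of $s$ real polynomial equations of degree at most 2 in $s$ unknowns has at most $2^s$ solutions at which its Jacobian is nonsingular.

Several ingredients have precedents.

- The removal of channel memory follows [8, 2, 1].
- The count of $2m-1$ real unknowns, and the role of the two largest inputs in model A, come from [1].
- Measuring dimension by quantized entropy goes back to Rényi [9].
- Bézout's bound was combined with expected log-Jacobians in [10], to prove achievability for fading channels.
- The factorization in Lemma 2 is in the style of Mahler [11].
- Linearizing magnitudes around a strong reference is the heterodyne principle, used as an approximation in [12].
- Scale-dependent upper and lower entropy bounds are paired in [13] for a different channel.

**Notation.** Logarithms are binary. On vectors, $|\cdot|$ and $\lfloor\cdot\rfloor$ act entrywise, and $\|\cdot\|$ is the Euclidean norm. Implied constants never depend on $P$, $N$ or the input distribution. In models B1 and B2 we write $v_k=x_ke^{j\beta_k}$.

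## 2. Achievability

We find a cube $\mathcal X\subset\mathbb C^m$ of real dimension $d$, and a number $\delta>0$, such that

$$\|S(x,\theta)-S(x',\theta')\|\ge\delta\|x-x'\|\qquad\text{for all }x,x'\in\mathcal X\text{ and all }\theta,\theta'.\tag{1}$$

Let $e_1=(1,0,\dots,0)$, and let $\varepsilon>0$ be small. Except in model B3, take

$$\mathcal X=e_1+\big([0,\varepsilon]^d\times\{0\}^{m-d}\big)\subset\mathbb R^m.$$

We use repeatedly that taking entrywise moduli does not increase distances.

**Model A.** Here $d=1$ and $|S_1|=|g_{11}|x_1$, which gives (1).

**Model B2.** The first $d$ columns of $G$ are independent, and $|v|=x$. Hence $\|Gv-Gv'\|\ge\delta\|v-v'\|\ge\delta\|x-x'\|$.

**Models B1 and B3.** Identify $\mathbb R\times\mathbb C^{m-1}$ with $\mathbb R^{2m-1}$ through the coordinates $(w_1,\operatorname{Re}w_2,\operatorname{Im}w_2,\dots)$. Let $V_s$ be the span of the first $s$ coordinate vectors, and put

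$$F(w)=|Gw|.$$

The map $F$ is smooth near $e_1$, and $DF(e_1)=\operatorname{diag}(|g_{i1}|)\,M$. By (G2), this derivative is injective on $V_s$ for $s\le\min\{n,2m-1\}$. The map $w\mapsto F(w)-DF(e_1)w$ has arbitrarily small Lipschitz constant on a small enough ball about $e_1$. Therefore, for such $s$ and some $\delta>0$,

$$\|F(w)-F(w')\|\ge\delta\|w-w'\|\qquad\text{for all }w,w'\in V_s\text{ near }e_1.\tag{2}$$

In B3 we have $|S|=F(x)$. So (1) holds for a small cube $\mathcal X\subset V_d$ containing $e_1$.

In B1 we have $|S|=F(w)$, where $w_k=x_ke^{j(\beta_k-\beta_1)}$. Whatever the phases are, $w\in V_{2d-1}$, $\|w-e_1\|\le\varepsilon\sqrt d$, and $|w|=x$. Since $2d-1\le\min\{n,2m-1\}$, (2) gives (1).

**From (1) to the rate.** We may assume $\|x\|\le2$ on $\mathcal X$. Send $X=\rho U$, where $U$ is uniform on $\mathcal X$ and $\rho=\sqrt P/2$. Let $(\hat U,\hat\theta)$ minimize $\|Y-\rho S(u,\theta)\|$ over the compact set $\mathcal X\times\mathbb T^p$.

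The minimum is at most $\|Z\|$, so (1) gives $\|U-\hat U\|\le2\|Z\|/(\delta\rho)$. The Gaussian maximum-entropy bound in $\mathbb R^d$ then yields

$$I(X;Y)\ge h(U)-h(U-\hat U)\ge\tfrac d2\log P-O(1).$$

Independent inputs satisfy $I(X^N;Y^N)\ge\sum_tI(X_t;Y_t)$. This proves the lower bound.

## 3. Two lemmas

**Lemma 1 (counting cells).** *Let $F:\mathbb R^s\to\mathbb R^r$ be Lipschitz. Let $\lambda_1\ge\dots\ge\lambda_s\ge0$, and put $\lambda_i=0$ for $i>s$. On the box $\{w:|w_i|\le2^{\lambda_i}\}$, the map $\lfloor F\rfloor$ takes $O(2^{\lambda_1+\dots+\lambda_r})$ values. The implied constant depends only on $r$, $s$ and the Lipschitz constant.*

*Proof.* Cover the box by $O\big(\prod_{i\le r}2^{\lambda_i-\lambda_r}\big)$ cubes of side $2^{\lambda_r}$. The image of each has diameter $O(2^{\lambda_r})$, so it meets $O(2^{r\lambda_r})$ unit cells. ∎

**Lemma 2 (entropy created by random phases).** *Let $\Theta\in\mathbb T^p$ satisfy $h(\Theta)\ge\bar h>-\infty$. Let $f=(f_1,\dots,f_q)$, where each $f_i$ is a real polynomial of degree at most 2 in the cosines and sines of $\theta_1,\dots,\theta_p$. Let $J(\theta)$ be any $q\times q$ minor of the Jacobian matrix of $f$. Then*

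$$H(\lfloor f(\Theta)\rfloor)\ge\log\max_\theta|J(\theta)|-O(1).$$

*The constant depends only on $p$, $q$ and $\bar h$, and not on $f$.*

*Proof.* Assume $J\not\equiv0$. We use Gibbs' inequality twice. It states that, for a function $\omega\ge0$ and a random variable $W$ of finite differential entropy,

$$h(W)+\mathbb E\log\omega(W)\le\log\textstyle\int\omega.\tag{3}$$

*(a) We show that $\mathbb E\log|J(\Theta)|\ge\log\max|J|-O(1)$.*

For $r\ge0$ and any angles $\tau,\tau^*,\varphi$,

$$\begin{aligned}|e^{j\tau}-re^{j\varphi}|^2&=(1-r)^2+4r\sin^2\tfrac{\tau-\varphi}2\\&\ge(1+r)^2\sin^2\tfrac{\tau-\varphi}2\ \ge\ |e^{j\tau^*}-re^{j\varphi}|^2\sin^2\tfrac{\tau-\varphi}2.\end{aligned}$$

Freeze all coordinates of $\theta$ but one, called $\tau$. Then $e^{2jq\tau}J$ is a polynomial of degree at most $4q$ in $e^{j\tau}$. Factoring it gives

$$|J(\tau)|\ge|J(\tau^*)|\prod_{i=1}^{4q}\big|\sin\tfrac{\tau-\varphi_i}2\big|.\tag{4}$$

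The $\varphi_i$ are the arguments of the roots, with any missing ones chosen arbitrarily. They depend only on the frozen coordinates.

Let $\kappa=\int_0^{2\pi}|\sin(\tau/2)|^{-1/2}d\tau<\infty$. For a random angle $W$ and any fixed $\varphi$, (3) gives

$$\mathbb E\log\big|\sin\tfrac{W-\varphi}2\big|\ge2\big(h(W)-\log\kappa\big).\tag{5}$$

Let $\theta^*$ maximize $|J|$, and put $E_k=\mathbb E\log|J(\Theta_1,\dots,\Theta_k,\theta^*_{k+1},\dots,\theta^*_p)|$. Apply (4) and (5) to coordinate $k$, conditionally on the earlier coordinates. This gives

$$E_k\ge E_{k-1}+8q\big(h(\Theta_k\mid\Theta_1,\dots,\Theta_{k-1})-\log\kappa\big).$$

Summing over $k$ gives $E_p\ge\log\max|J|+8q(\bar h-p\log\kappa)$, as claimed.

*(b) We show that $H(\lfloor f(\Theta)\rfloor)\ge\mathbb E\log|J(\Theta)|-O(1)$.*

Freeze the $p-q$ coordinates that are not differentiated in $J$. Treat the cosines and sines of the other $q$ coordinates as $2q$ unknowns. The equations $f=y$, together with the $q$ circle equations, form a system of degree at most 2.

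A solution with $J\ne0$ is nonsingular, because a kernel vector would be tangent to the torus and annihilated by $Df$. By Bézout's bound there are at most $4^q$ such solutions. The change-of-variables formula now gives, for every unit cell $B\subset\mathbb R^q$,

$$\int_{f^{-1}(B)}|J|\,d\theta\le K:=4^q(2\pi)^{p-q}.$$

Hence the function $\omega(\theta)=|J(\theta)|\cdot\Pr\big[\lfloor f(\Theta)\rfloor=\lfloor f(\theta)\rfloor\big]$ has integral at most $K$. For this function, (3) gives

$$h(\Theta)+\mathbb E\log|J(\Theta)|-H(\lfloor f(\Theta)\rfloor)\le\log K.\qquad∎$$

## 4. The converse

Steps 1–3 concern one channel use $Y=S+Z$, where $S=S(X,\Theta)$ and $\mathbb E\|X\|^2\le P$. By stationarity, $h(\Theta)\ge\bar h$. The converse uses only (G1), which is unchanged by renumbering the antennas.

### Step 1. Replace the output by a quantized noiseless output

In B2, regard $S$ as a point of $\mathbb R^{2n}$ and put $Q=\lfloor S\rfloor$. In the other models put $Q=\lfloor|S|\rfloor$. We claim that

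$$I(X;Y)\le I(X;Q)+O(1).\tag{6}$$

Suppose that $R$ is a function of $(X,\Theta)$ which determines a point $\hat S$ with $\|S-\hat S\|^2\le2n$. The Gaussian maximum-entropy bound gives

$$I(X;Y)-I(X;R)\le I(X;Y\mid R)\le h(Y-\hat S)-h(Z)\le n\log3.$$

In B2, taking $R=Q$ proves (6).

In the other models, write the phase vector as $(\Psi,\Xi)$, with $\Psi\in\mathbb T^n$, so that $S_i=e^{j\Psi_i}S_i^\circ(X,\Xi)$. In B1 and B3, $\Psi$ consists of the receive phases. In A, use the measure-preserving coordinates $\Psi_i=\Theta_{i1}$ and $\Xi_{ik}=\Theta_{ik}-\Theta_{i1}$ for $k\ge2$.

Put $\Phi_i=\Psi_i+\arg S_i^\circ$, with $\arg0=0$. Take $R=(Q,\Phi)$ and $\hat S_i=Q_ie^{j\Phi_i}$. Since $Q$ is a function of $(X,\Xi)$,

$$I(X;\Phi\mid Q)\le h(\Phi)-h(\Phi\mid X,\Xi)\le n\log2\pi-h(\Psi\mid\Xi)\le p\log2\pi-\bar h.$$

This proves (6).

### Step 2. Inputs of known scale

Call $\ell_k=\lceil\log\max\{1,|x_k|\}\rceil$ the *scale* of $x_k$. Thus

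$$|x_k|\le2^{\ell_k},\qquad\text{and}\qquad|x_k|>2^{\ell_k-1}\ \text{ if }\ell_k>0.\tag{7}$$

In this step, assume that the scales of $X$ are deterministic. Number the transmit antennas so that $\ell_1\ge\dots\ge\ell_m$, and put $\ell_k=0$ for $k>m$. We prove, uniformly in the scales, that

$$I(X;Q)\le d\,\ell_1+O(1).\tag{8}$$

Consider the first $n$ terms of the sequence

$$\ell_1,\ \ell_2,\ \ell_2,\ \ell_3,\ \ell_3,\ \dots\tag{9}$$

Those in odd positions sum to $a=\sum_{k=1}^{\lceil n/2\rceil}\ell_k$. Those in even positions sum to $b=\sum_{k=2}^{\lfloor n/2\rfloor+1}\ell_k$. We establish the following bounds, each up to $O(1)$.

| Model | $H(Q)$ is at most | $H(Q\mid X)$ is at least | Difference |
|---|---|---|---|
| A | $\ell_1+(n-1)\ell_2$ | $n\ell_2$ | $\ell_1-\ell_2$ |
| B1 | $a+b$ | $b$ | $a$ |
| B2 | $2(\ell_1+\dots+\ell_n)$ | $\ell_1+\dots+\ell_n$ | $\ell_1+\dots+\ell_n$ |
| B3 | $a+b$ | $0$ | $a+b$ |

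At most $m$ scales are nonzero, and at most $2m-1$ terms of (9) are nonzero. So each difference is at most $d\ell_1$, and the table implies (8).

**Upper bounds on $H(Q)$.** We count the possible values of $Q$.

*B2.* We have $S=Gv$. Apply Lemma 1 with $r=2n$ and exponents $\ell_1,\ell_1,\ell_2,\ell_2,\dots$

*B1 and B3.* We have $|S|=|Gw|$, where $w$ is $v$ (in B1) or $x$ (in B3), rotated by a common phase so that $w_1$ is real. Apply Lemma 1 with $r=n$ and the exponents (9).

*A.* We have $|S_i|=|g_{i1}||x_1|+O(2^{\ell_2})$. The coordinate $Q_1$ takes $O(2^{\ell_1})$ values and determines $|x_1|$ to within $O(2^{\ell_2})$. Given $Q_1$, each other $Q_i$ therefore takes $O(2^{\ell_2})$ values.

**Lower bounds on $H(Q\mid X)$.** Fix $X=x$. This does not change the law of $\Theta$. We apply Lemma 2, using that $\max|J|$ is at least the modulus of any Fourier coefficient of $J$.

Let $m'$ be the number of nonzero scales. We may assume that the claimed lower bound is positive, since otherwise there is nothing to prove. In particular, B3 needs no argument.

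*B2.* Put $q=\min\{n,m'\}$ and $f_i=\operatorname{Re}S_i$ for $i\le q$. Then $\lfloor f\rfloor$ is part of $Q$. Differentiate with respect to $\beta_1,\dots,\beta_q$:

$$\frac{\partial f_i}{\partial\beta_k}=\frac j2\big(g_{ik}x_ke^{j\beta_k}-\overline{g_{ik}x_k}\,e^{-j\beta_k}\big).$$

The coefficient of $e^{j(\beta_1+\dots+\beta_q)}$ in $J$ is $(j/2)^q\,x_1\cdots x_q\det(g_{ik})_{i,k\le q}$. By (G1) and (7),

$$\log\max|J|\ge\ell_1+\dots+\ell_q-O(1)=\ell_1+\dots+\ell_n-O(1).$$

*B1.* Put $q=\min\{\lfloor n/2\rfloor,m'-1\}$ and $f_i=2^{-\ell_1}|S_i|^2$ for $i\le q$. Since $|S_i|=O(2^{\ell_1})$, the value $Q_i$ determines $f_i$ to within $O(1)$. Hence

$$H(Q\mid X=x)\ge H(\lfloor f(\Theta)\rfloor)-O(1).\tag{10}$$

Differentiate with respect to $\beta_2,\dots,\beta_{q+1}$. For $k\ge2$,

$$\frac{\partial|S_i|^2}{\partial\beta_k}=j\,\overline{g_{i1}x_1}\,g_{ik}x_k\,e^{j(\beta_k-\beta_1)}+\big(\text{terms of frequency }0\text{ or }+1\text{ in }\beta_1\big).$$

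The determinant $J$ can reach frequency $-q$ in $\beta_1$ only by taking the displayed term from every factor. So $J$ has a Fourier coefficient of modulus

$$\Big(\frac{|x_1|}{2^{\ell_1}}\Big)^{q}\,|x_2\cdots x_{q+1}|\;|g_{11}\cdots g_{q1}|\;\big|\det(g_{ik})_{i\le q,\ 2\le k\le q+1}\big|.\tag{11}$$

By (G1) and (7),

$$\log\max|J|\ge\ell_2+\dots+\ell_{q+1}-O(1)=b-O(1).$$

*A.* Take $f_i=2^{-\ell_1}|S_i|^2$ for all $i\le n$, so that (10) holds again. Differentiate with respect to $\theta_{12},\dots,\theta_{n2}$. Since $f_i$ depends only on row $i$ of $\theta$, this Jacobian is diagonal, and its entries can be maximized separately. The calculation (11) with $q=1$ applies to each entry. Hence $\log\max|J|\ge n\ell_2-O(1)$.

In each case Lemma 2 gives the bound in the table. This proves (8).

### Step 3. Reveal the scales

For a general input, let $L=(L_1,\dots,L_m)$ be its random vector of scales. Since $L_k\le1+\frac12\log(1+\|X\|^2)$, Jensen's inequality gives

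$$\mathbb E\max_kL_k\le\mu(P):=1+\tfrac12\log(1+P).$$

A nonnegative integer variable with mean at most $\mu$ has entropy at most $\log(e(1+\mu))$. Also, $I(X;Q)\le H(L)+I(X;Q\mid L)$. Conditioning on $L$ leaves $\Theta$ independent of $X$ and does not change its law, so (8) applies to each value of $L$. Together with (6), this gives

$$I(X;Y)\le d\,\mu(P)+m\log(1+\mu(P))+O(1).\tag{12}$$

### Step 4. Restore the memory

Subscripts now denote time. Conditioning reduces entropy, so

$$h(Y_t\mid X^N,Y^{t-1})\ge h(Y_t\mid X^N,\Theta^{t-1},Z^{t-1})=h(Y_t\mid X_t,\Theta^{t-1}).$$

By the chain rule and data processing,

$$I(X^N;Y^N)\le\sum_tI(X_t,\Theta^{t-1};Y_t)\le\sum_t\big[I(X_t;Y_t)+I(\Theta^{t-1};\Theta_t)\big].$$

Stationarity gives $I(\Theta^{t-1};\Theta_t)\le p\log2\pi-\bar h$.

Apply (12) at time $t$ with power $\mathbb E\|X_t\|^2$. Its right side is concave and increasing in the power. Therefore, for every $N$,

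$$\frac1NI(X^N;Y^N)\le d\,\mu(P)+m\log(1+\mu(P))+O(1).$$

Since $1+\mu(P)\le3\log(2+P)$, this is the upper bound of the theorem. ∎

## References

1. S. Yang and S. Shamai (Shitz), "On the multiplexing gain of discrete-time MIMO phase noise channels," *IEEE Trans. Inf. Theory* 63(4), 2017. arXiv:1603.05584.
2. A. Lapidoth, "On phase noise channels at high SNR," *IEEE Information Theory Workshop*, 2002.
3. G. Durisi, A. Tarable, C. Camarda, R. Devassy and G. Montorsi, "Capacity bounds for MIMO microwave backhaul links affected by phase noise," *IEEE Trans. Commun.*, 2014. arXiv:1401.3202.
4. M. R. Khanzadi, G. Durisi and T. Eriksson, "Capacity of SIMO and MISO phase-noise channels with common/separate oscillators," *IEEE Trans. Commun.*, 2015. arXiv:1409.0561.
5. G. Durisi, A. Tarable and T. Koch, "On the multiplexing gain of MIMO microwave backhaul links affected by phase noise," *IEEE Int. Conf. Commun.*, 2013.
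6. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
7. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
8. A. Lapidoth and S. M. Moser, "Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels," *IEEE Trans. Inf. Theory* 49(10), 2003.
9. A. Rényi, "On the dimension and entropy of probability distributions," *Acta Math. Acad. Sci. Hungar.* 10, 1959.
10. G. Koliander, E. Riegler, G. Durisi and F. Hlawatsch, "Degrees of freedom of generic block-fading MIMO channels without a priori channel state information," *IEEE Trans. Inf. Theory*, 2014. arXiv:1310.2490.
11. K. Mahler, "On some inequalities for polynomials in several variables," *J. London Math. Soc.* 37, 1962.
12. M. Cui, Q. Zeng and K. Huang, "MIMO precoding for Rydberg atomic receivers," arXiv:2408.14366, 2024.
13. Y. Xiong, W. Zhao, F. Liu, S. Jin and J. Zhang, "Exact degrees of freedom of spatially sparse MIMO channels without prior CSI," arXiv:2609.07926, 2026.
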